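\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\title{\bf A Short Proof That Recognizing CIS Graphs Is coNP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em CIS} if none of its maximal cliques is disjoint from one of its maximal stable sets. Answering a question of Chv\'atal, Tao, Yang, and Zang recently proved that deciding this property is $\mathsf{coNP}$-complete. We give a short proof of their theorem. Our reduction from satisfiability takes several identical copies of the set of literals and joins them by two rules, and its verification needs neither a classification of the maximal stable sets nor a case analysis of the cliques.
\end{abstract}

\section{Introduction}

Grillet \cite{G} proved that excluding a single four-element configuration from a finite partially ordered set forces every maximal chain to meet every maximal antichain. The conclusion of his theorem makes sense for arbitrary graphs. A set of vertices is a {\em clique} if every two of its members are adjacent and a {\em stable set} if no two are, and the word {\em maximal} always refers to inclusion. A graph is {\em CIS} if $C\cap S\ne\emptyset$ for every maximal clique $C$ and every maximal stable set $S$. Extensions of Grillet's theorem to graphs were obtained by Zang \cite{Za}, by Deng, Li, and Zang \cite{DLZ}, and by Andrade, Boros, and Gurvich \cite{ABG}; the last of these papers also surveys the subject.

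The following question was raised by Chv\'atal in the 1990s (see \cite{Za,TYZ}).

\vskip 2mm
\noindent {\bf Problem}. {\em What is the complexity of deciding whether a graph is CIS?}
\vskip 2mm

For a long time there was no agreement on the likely answer. Zang \cite{Za} showed that it is $\mathsf{coNP}$-complete to test whether a prescribed stable set meets all maximal cliques, and Zverovich and Zverovich \cite{ZZ} conjectured the same complexity for Chv\'atal's problem. Andrade, Boros, and Gurvich \cite{ABG} expected a polynomial-time algorithm instead, and one exists for $F$-free graphs whenever $F$ has at most four vertices \cite{CMMMM}. The problem was settled in 2026 by Tao, Yang, and Zang \cite{TYZ}.

Their reduction starts from the graph formed by a matching on the literals and a clique on the clauses of a formula. This graph was used by Chv\'atal and Slater \cite{CS} and by Sankaranarayana and Stewart \cite{SS} for well-covered graphs and, in complementary form, by Zang \cite{Za}. Tao, Yang, and Zang enlarge each clause vertex to a gadget containing copies of the variables absent from that clause, and they join distinct gadgets completely. After normalizing the formula in four ways, they determine the maximal stable sets of two auxiliary subgraphs and then of the whole graph. They finish with a case analysis showing that a maximal stable set which enters a gadget meets all maximal cliques.

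We keep their idea of pairwise joined copies of the literals, but give every clause a full copy and use no separate clause vertices. (On the same formula, our rules produce a graph containing theirs as an induced subgraph.) The gain is that, on the part of the graph that matters for a given clause, adjacency simply means having complementary literals. A truth assignment therefore splits this part into two stable sets, and this one observation replaces both the classification and the case analysis. The only outside result needed for the resulting proof of the following theorem is the $\mathsf{NP}$-completeness of satisfiability.

\vskip 2mm
\noindent {\bf Theorem} (Tao, Yang, and Zang \cite{TYZ}). {\em It is $\mathsf{coNP}$-complete to decide whether a given graph is CIS.}

\section{Proof}

A maximal clique and a maximal stable set that are disjoint certify that a graph is not CIS, and this certificate can be checked in polynomial time. So the problem is in $\mathsf{coNP}$. For hardness we use the $\mathsf{NP}$-complete problem $\mathsf{SAT}$ \cite{Co}: given a nonempty family ${\cal C}=\{c_1,\ldots,c_m\}$ of clauses, each a set of literals, is there a truth assignment under which every clause contains a true literal? We build a graph $G$ that fails to be CIS precisely when ${\cal C}$ is satisfiable.

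Adding a new variable $u$ and the clause $\{u\}$ does not affect satisfiability, so we may assume that

\vskip 1mm
(1) $m\ge 2$, $c_1=\{u\}$, and $u\notin c_2$.
\vskip 1mm

Let $L$ consist of the $n$ variables and their negations, and write $\bar\sigma$ for the complement of a literal $\sigma\in L$. The vertex set of $G$ is the union of $m+1$ disjoint copies
\[
V_j:=\{\sigma^j:\sigma\in L\},\qquad 0\le j\le m,
\]
of $L$. We call $\sigma$ the {\em label} of the vertex $\sigma^j$. For $1\le j\le m$, put
\[
W_j:=V_j\cup\{\sigma^0:\sigma\in L\setminus c_j\}.
\]
The edges of $G$ are given by two rules.

\vskip 1mm
(2) Join every two vertices with complementary labels.

\vskip 1mm
(3) For $1\le j\le m$, join every vertex of $V_j$ to every vertex outside $W_j$.
\vskip 1mm

\noindent The graph has $2n(m+1)$ vertices and can be built in polynomial time. Note that $V_0$ induces a matching, and that for $j\ge1$ the vertices $\sigma^0$ and $\pi^j$ are adjacent if and only if $\sigma=\bar\pi$ or $\sigma\in c_j$.

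No edge produced by (3) lies inside $W_j$. Indeed, an edge produced for the index $j$ has an end outside $W_j$ by definition, and an edge produced for an index $k\ne j$ has an end in $V_k$, which is disjoint from $W_j$. Hence

\vskip 1mm
(4) two vertices of $W_j$ are adjacent if and only if their labels are complementary.
\vskip 1mm

Given a truth assignment, call a vertex {\em true} or {\em false} according to the value of its label. By (2), no stable set carries two complementary labels. So for every stable set there is an assignment that makes all of its vertices true.

\vskip 2mm
(5) If a maximal stable set $S$ of $G$ is contained in some $W_j$, then $S$ meets every maximal clique of $G$.
\vskip 2mm

To prove this, fix an assignment that makes all vertices of $S$ true. By (4), the true vertices of $W_j$ form a stable set, and so do the false ones. The first of these sets contains $S$, and hence equals $S$ by maximality. Now let $C$ be a clique disjoint from $S$. Then $C\cap W_j$ lies in the stable set of false vertices, so it has at most one vertex. Let $\sigma$ be the label of that vertex, or any false literal if $C\cap W_j=\emptyset$. The vertex $\bar\sigma^j$ is true, so it lies in $S$ and not in $C$. It is adjacent to all of $C\cap W_j$ by (2) and to all of $C\setminus W_j$ by (3). Thus $C$ is not maximal, and (5) follows.

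\vskip 2mm
It remains to verify that $G$ is not CIS if and only if ${\cal C}$ is satisfiable.

\vskip 2mm
{\bf Sufficiency.} Fix a satisfying assignment, and let $S$ be the stable set of true vertices in $V_0$. Each false vertex $\sigma^0$ is adjacent to $\bar\sigma^0\in S$. For $j\ge1$, the clause $c_j$ contains a true literal $\sigma$, and $\sigma^0\in S$ is adjacent to all of $V_j$. So $S$ is a maximal stable set. By (2), $\bar u^1u^2$ is an edge; extend it to a maximal clique $C$. By (1), the only neighbor of $\bar u^1$ in $V_0$ is $u^0$, and $u^0$ is not adjacent to $u^2$. Hence $C$ avoids $V_0$, and in particular $C\cap S=\emptyset$.

\vskip 2mm
{\bf Necessity.} Let $S$ be a maximal stable set that misses some maximal clique. By (5), $S$ is contained in no $W_j$. By (3), a stable set meeting $V_j$ with $j\ge1$ is contained in $W_j$, so $S\subseteq V_0$. For each $j\ge 1$, the relation $S\not\subseteq W_j$ now says that $S$ contains a vertex $\sigma^0$ with $\sigma\in c_j$. Therefore any assignment that makes all vertices of $S$ true satisfies ${\cal C}$. The theorem is proved. \hfill$\Box$

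\vskip 3mm
\noindent {\bf Remark.} A clique is {\em strong} if it meets every maximal stable set. If ${\cal C}$ is unsatisfiable, then $G$ is CIS, so every edge lies in a strong clique. If ${\cal C}$ is satisfiable, the proof of sufficiency shows that the edge $\bar u^1u^2$ lies in none. So it is also $\mathsf{coNP}$-hard to decide whether every edge of a graph lies in a strong clique, a problem whose complexity was left open in \cite{HMR}.

\end{document}
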